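# Short proofs for the completion of a $d$-abelian category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebrahimi and Nasr-Isfahani proved that the ind-completion of a small $d$-abelian category has every property of a $d$-cluster tilting subcategory except possibly rigidity. For a 2-cluster tilting subcategory of $\operatorname{mod}A$, they proved that rigidity of the completion is equivalent to finite type. We give short, independent proofs of both theorems. The first is proved directly from Jasso's axioms, by an induction with mapping cones. The second is proved for all $d\ge2$ and all artin algebras, by examining one module of the form $\prod X_n/\bigoplus X_n$.

## 1. Introduction

### Notation

Fix $d\geq 1$. For a subcategory $\mathcal X$ of an abelian category, put
$$\mathcal X^\perp=\{N:\operatorname{Ext}^i(\mathcal X,N)=0\text{ for }0<i<d\},$$
and define ${}^\perp\mathcal X$ dually. The subcategory $\mathcal X$ is *$d$-rigid* if $\mathcal X\subseteq\mathcal X^\perp$. It is *$d$-cluster tilting* if it is generating, cogenerating and functorially finite, and $\mathcal X=\mathcal X^\perp={}^\perp\mathcal X$.

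Let $X^0\to\cdots\to X^{d+1}$ be a complex in an additive category $\mathcal M$. It is *right $d$-exact* if
$$0\to\mathcal M(X^{d+1},-)\to\cdots\to\mathcal M(X^0,-)$$
is exact. It is *left $d$-exact* if the dual condition holds, and *$d$-exact* if both hold. From Jasso's axioms for a $d$-abelian category [J, Definition 3.1] we use only the following statements and their duals.

* Every morphism is the first map of a right $d$-exact sequence.
* Every epimorphism is the last map of a $d$-exact sequence.

For small $\mathcal M$, let $\operatorname{Mod}\mathcal M$ be the category of additive functors $\mathcal M^{\rm op}\to\mathrm{Ab}$. Write $h_X=\mathcal M(-,X)$ and $xf=F(f)(x)$. We use three kinds of subcategories.

* $\operatorname{Ind}\mathcal M$ consists of the filtered colimits of representable functors. We call these functors *flat*.
* $\operatorname{Eff}\mathcal M$ consists of the functors in which each element $x$ satisfies $xp=0$ for some epimorphism $p$.
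* $\mathcal L_k$, for $0\le k\le d$, consists of the functors $F$ such that $0\to FX^{d+1}\to\cdots\to FX^{d-k}$ is exact for every $d$-exact sequence $X^\bullet$.

### The theorems

**Theorem A.** *Let $\mathcal M$ be a small $d$-abelian category and $\mathcal G=\operatorname{Mod}\mathcal M/\operatorname{Eff}\mathcal M$. Then $\mathcal G\simeq\mathcal L_1$ and $\operatorname{Ind}\mathcal M=\mathcal L_d$. Moreover:*

(i) *$\operatorname{Ind}\mathcal M$ is generating, cogenerating and functorially finite in $\mathcal G$.*

(ii) *For every $F\in\mathcal G$ there is an exact sequence $0\to L_d\to\cdots\to L_1\to F\to0$ in $\mathcal G$ with all $L_i\in\operatorname{Ind}\mathcal M$.*

(iii) *$(\operatorname{Ind}\mathcal M)^\perp\subseteq\operatorname{Ind}\mathcal M$ in $\mathcal G$.*

**Theorem B.** *Let $A$ be an artin algebra, $d\ge2$, and $\mathfrak M$ a $d$-cluster tilting subcategory of $\operatorname{mod}A$. Let $\overrightarrow{\mathfrak M}\subseteq\operatorname{Mod}A$ consist of the filtered colimits of modules in $\mathfrak M$. The following are equivalent.*

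(a) *$\overrightarrow{\mathfrak M}$ is $d$-cluster tilting in $\operatorname{Mod}A$.*

(b) *$\overrightarrow{\mathfrak M}$ is $d$-rigid.*

(c) *$\operatorname{Ext}^1_A(\overrightarrow{\mathfrak M},\overrightarrow{\mathfrak M})=0$.*

(d) *$\overrightarrow{\mathfrak M}=\operatorname{Add}\mathfrak M$.*

(e) *$\mathfrak M$ has finitely many indecomposables up to isomorphism.*

(f) *$\operatorname{Add}\mathfrak M$ is $d$-cluster tilting in $\operatorname{Mod}A$.*

### Previous proofs

Theorem A is due to Ebrahimi and Nasr-Isfahani [EN, Proposition 3.3 and Theorem 3.4], with $\mathcal G\simeq\mathcal L_1$ taken from [E1]. Their proof, the only one I know, uses:

* Ebrahimi's description of $\mathcal L_k$ by Ext-orthogonality [E1], and his comparison of Ext groups under localisation [E2];
* a grid of $d$-pullbacks and $d$-pushouts [J, Proposition 3.13], with a separate diagram lemma;
* the local coherence of $\mathcal G$;
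* the existence theorems for approximations of Crawley-Boevey [CB] and El Bashir [EB].

Theorem B was proved in [EN] for $d=2$ and finite-dimensional algebras, using complete cotorsion pairs. Fazelpour and Nasr-Isfahani [FN2] obtained the general form above, using functor rings. For the hard step, the finiteness of $\mathfrak M$, both papers quote a pure semisimplicity theorem ([EN0, Theorem 4.12], [FN1, Corollary 4.6]). Those theorems rest on Auslander's theory of simple functors and locally finite functor categories.

### What is new

The statements are known. The contribution is their proofs.

* For Theorem A, one induction on complexes (Lemma 5) replaces the grid, and both approximations are constructed explicitly (Lemma 2). None of the results listed above is used. The only outside input is the basic theory of Gabriel quotients, stated in Section 3.
* For Theorem B, the hard step becomes a short nilpotence argument. It needs no cotorsion pairs, functor rings, almost split morphisms or purity theory. The outside inputs are textbook facts on artin algebras: the Krull–Schmidt theorem, Fitting's lemma, the standard duality, and the projectivity of flat modules.

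Classical ideas are credited where they occur. The two proofs share only the following familiar criterion, valid for any essentially small additive category $\mathcal M$.

**Lemma 1.** *A functor $F\in\operatorname{Mod}\mathcal M$ is flat if and only if, whenever $yf=0$, there are a morphism $g$ and an element $z$ with $gf=0$ and $y=zg$.*

*Proof.* The condition holds for representable functors (take $g=y$ and $z=1$) and passes to filtered colimits. Conversely, it makes the category of pairs $(X,x\in FX)$ filtered: direct sums give upper bounds, and the condition applied to the difference of two parallel arrows coequalises them. By Yoneda's lemma, $F$ is the colimit of the $h_X$ over this category. ∎

## 2. Flat approximations

In Sections 2–4, $\mathcal M$ is a small $d$-abelian category.

For $n\ge0$, let $\mathcal F_n$ consist of the functors $F$ such that, for every right $d$-exact sequence $X^\bullet$, the complex
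$$0\to FX^{d+1}\to\cdots\to FX^0$$
is exact at $FX^i$ for all $i>n$. Then
$$\mathcal F_0=\operatorname{Ind}\mathcal M,\qquad \mathcal F_{d+1}=\operatorname{Mod}\mathcal M .$$
Indeed, $\mathcal F_0$ contains the representable functors and is closed under filtered colimits. Conversely, exactness at $FX^1$ gives the criterion of Lemma 1. The second equality is trivial.

Let $0\to K\to L\to F\to0$ be exact in $\operatorname{Mod}\mathcal M$, with $L$ flat. For right $d$-exact $X^\bullet$, the long exact homology sequence gives
$$H_i(KX^\bullet)\cong H_{i+1}(FX^\bullet)\qquad(i\ge1). \tag{1}$$
Hence
$$K\in\mathcal F_n\iff F\in\mathcal F_{n+1}\qquad(n\ge0). \tag{2}$$

**Lemma 2.** *$\operatorname{Ind}\mathcal M$ is functorially finite in $\operatorname{Mod}\mathcal M$.*

The first half of the proof is the small object argument. The second is in the spirit of [BEX], where pure-injective modules are used to construct flat covers in finite flat dimension.

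*Proof. Left approximations.* For each $f:X\to Y$ choose a weak cokernel $g_f:Y\to Z_f$. Given $F$, consider all pairs $(f,y)$ with $y\in FY$ and $yf=0$. For each pair, adjoin to $F$ a summand $h_{Z_f}$ with generator $z$, and impose the relation $zg_f=y$. This gives a map $F\to F'$.

Flat functors send weak cokernel sequences to exact sequences, so every map from $F$ to a flat functor extends to $F'$. It therefore extends to the colimit $F_\infty$ of $F\to F'\to F''\to\cdots$. A relation $yf=0$ in $F_\infty$ already holds at a finite stage, and then $y=zg_f$ at the next stage. So $F_\infty$ is flat by Lemma 1.

*Right approximations.* For an abelian group $V$, put $V^+=\operatorname{Hom}(V,\mathbb Q/\mathbb Z)$. The functor $V\mapsto V^{++}$ is exact, and $V\subseteq V^{++}$ naturally. By the snake lemma, $V\mapsto V^{++}/V$ is exact too. Applied pointwise, these two functors therefore preserve every $\mathcal F_n$. Also, for a flat functor $L=\varinjlim h_{X_j}$, the group
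$$\operatorname{Hom}(L,G^{++})=\varprojlim\,(GX_j)^{++}=\bigl(\varinjlim\,(GX_j)^+\bigr)^+ \tag{3}$$
is an exact functor of $G$.

Let $F\in\mathcal F_{n+1}$. Choose an epimorphism $P\to F$ with $P$ a direct sum of representables, and let $\widetilde F\subseteq P^{++}$ be the preimage of $F\subseteq F^{++}$. By (3), every map from a flat functor to $F$ lifts to $P^{++}$, and the lift lands in $\widetilde F$. The exact sequence
$$0\to\widetilde F\to P^{++}\to F^{++}/F\to0$$
and (2) show that $\widetilde F\in\mathcal F_n$.

Starting from any functor $F$, we reach a flat functor after $d+1$ such steps. The composite map to $F$ is a right approximation. ∎

## 3. The quotient category

Lemmas 3 and 4 follow Gabriel's classical argument for left exact functors; compare [G] and [E1]. For a functor $F$, let $tF(X)$ be the set of $x\in FX$ such that $xp=0$ for some epimorphism $p$.

**Lemma 3.** *Given an epimorphism $p:Y\to X$ and a morphism $f:X'\to X$, we have $fp'=pf'$ for some $f'$ and some epimorphism $p'$. Consequently $tF$ is a subfunctor of $F$, and $\operatorname{Eff}\mathcal M$ is a Serre subcategory closed under direct sums.*

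*Proof.* The epimorphism $(p,-f):Y\oplus X'\to X$ ends a $d$-exact sequence. So it is the cokernel of some $\binom{f'}{p'}$, and $fp'=pf'$. If $up'=0$, then $(0,u)=v(p,-f)$ for some $v$. From $vp=0$ we get $v=0$, so $u=0$. Thus $p'$ is an epimorphism.

If $xp=0$, then $(xf)p'=0$. So $tF$ is stable under morphisms. If also $y\in tF(X)$, then $yp$ is killed by an epimorphism $p''$, and $pp''$ kills $x-y$. So $tF$ is a subfunctor. The class $\operatorname{Eff}\mathcal M=\{F:tF=F\}$ is therefore closed under subobjects, quotients and direct sums. It is closed under extensions because epimorphisms compose. ∎

The following standard facts now apply [G, Chapter III]. The category $\mathcal G$ is a Grothendieck category, so it has enough injectives. The quotient functor $q$ is exact and has a fully faithful right adjoint $r$. The kernel of $F\to rqF$ is the largest subobject of $F$ in $\operatorname{Eff}\mathcal M$, which is $tF$. The essential image of $r$ consists of the *closed* functors, meaning those $F$ with $\operatorname{Hom}(E,F)=0=\operatorname{Ext}^1(E,F)$ for all $E\in\operatorname{Eff}\mathcal M$.

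We identify $\mathcal G$ with the full subcategory of closed functors. Then
$$\operatorname{Hom}_{\mathcal G}(qh_X,F)=FX\qquad(F\in\mathcal G). \tag{4}$$

Let $X^\bullet$ be a complex in $\mathcal M$. Call it *exact at $i$* if the homology of $h_{X^\bullet}$ at $h_{X^i}$ lies in $\operatorname{Eff}\mathcal M$. Equivalently, $qh_{X^\bullet}$ is exact there. Dually, call it *coexact at $i$* if the homology of $\mathcal M(X^\bullet,-)$ at $\mathcal M(X^i,-)$ lies in $\operatorname{Eff}(\mathcal M^{\rm op})$, which is a Serre subcategory by the dual of Lemma 3. Call a complex *negligible* if it is exact and coexact in all degrees.

Contractible complexes are negligible. So is every $d$-exact sequence, extended by zeros. Indeed, the only possibly nonzero homology of $h_{X^\bullet}$ is the cokernel of $h_{X^d}\to h_{X^{d+1}}$, and it lies in $\operatorname{Eff}\mathcal M$ by Lemma 3. Coexactness is dual.

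**Lemma 4.** *$\mathcal G=\mathcal L_1$. In particular, flat functors lie in $\mathcal G$.*

*Proof.* Since $d$-exact sequences are negligible, (4) gives $\mathcal G\subseteq\mathcal L_1$.

Let $F\in\mathcal L_1$. Every epimorphism ends a $d$-exact sequence, so $tF=0$ and $\operatorname{Hom}(\operatorname{Eff}\mathcal M,F)=0$. Suppose that $F\subseteq G$ with $G/F\in\operatorname{Eff}\mathcal M$, and let $x\in GX$. Choose an epimorphism $p:Y\to X$ with $xp\in FY$, and a $d$-exact sequence ending in $Z\xrightarrow{u}Y\xrightarrow{p}X$. Since $xpu=0$ and $F\in\mathcal L_1$, we have $xp=x'p$ for some $x'\in FX$. Then $x-x'\in tG(X)$. Hence $G=F\oplus tG$, and the extension splits. ∎

The next lemma is the main step. Its consequence for right $d$-exact sequences is known (compare [J, Proposition 3.13] and [K]). Stating it for all bounded complexes allows a simple induction.

**Lemma 5.** *If a bounded complex $X$ in $\mathcal M$ is coexact at every $i\ge1$, then it is exact at every $i\ge1$.*

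*Proof.* We induct on $n\ge0$ such that $X^i=0$ for all $i>n$. Terms in negative degrees are allowed. The case $n=0$ is trivial.

Let $n\ge1$. The differential $\partial:X^{n-1}\to X^n$ is an epimorphism. Indeed, if $u\partial=0$, then coexactness at $n$ gives a monomorphism $m$ with $mu=0$, so $u=0$.

Choose a $d$-exact sequence $Y$, placed in degrees $n-d-1,\dots,n$, whose last map is $\partial$. Each earlier differential of $Y$ is a weak kernel of the next one. So the identity maps in degrees $n-1$ and $n$ extend to a chain map $\varphi:X\to Y$. Form the shifted cone
$$Z^i=X^i\oplus Y^{i-1},\qquad \partial_Z=\begin{pmatrix}\partial_X&0\\ \varphi&-\partial_Y\end{pmatrix}.$$
The summands $X^{n-1},X^n,Y^{n-1},Y^n$ form a subcomplex $C$ of $Z$. It is the shifted cone of an identity map, so it is contractible. We have degreewise split exact sequences
$$0\to Y[-1]\to Z\to X\to0,\qquad 0\to C\to Z\to Z/C\to0 .$$
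Both $Y[-1]$ and $C$ are negligible. By the long exact homology sequences, $X$ and $Z/C$ are exact in the same degrees and coexact in the same degrees. But $Z/C$ vanishes in degrees greater than $n-1$, so the induction hypothesis applies to it. ∎

## 4. Proof of Theorem A

By Lemma 4, $\mathcal G=\mathcal L_1$ and $\operatorname{Ind}\mathcal M\subseteq\mathcal G$.

**Injective objects of $\mathcal G$ are flat.** A right $d$-exact sequence $X^\bullet$ is coexact at every $i\ge1$, so it is exact there by Lemma 5. If $I$ is injective in $\mathcal G$, then $IX^\bullet=\operatorname{Hom}_{\mathcal G}(qh_{X^\bullet},I)$ is exact at the same places. Thus $I\in\mathcal F_0$.

**We have $\mathcal L_k=\mathcal F_{d-k}$.** The inclusion $\supseteq$ is immediate. For the converse, put $\mathcal L_{-1}=\operatorname{Mod}\mathcal M=\mathcal F_{d+1}$ and induct on $k$.

Let $F\in\mathcal L_k$ with $0\le k\le d$. Then $tF=0$, so $F$ embeds in $rqF$, and hence in an injective object $I$ of $\mathcal G$. Form $I/F$ in $\operatorname{Mod}\mathcal M$. Since $I$ is flat, (1) applied to $d$-exact sequences gives $I/F\in\mathcal L_{k-1}=\mathcal F_{d-k+1}$. By (2), $F\in\mathcal F_{d-k}$.

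In particular, $\mathcal L_d=\operatorname{Ind}\mathcal M$ and $\mathcal G=\mathcal F_{d-1}$.

**(i)** Every object of $\mathcal G$ is a quotient of a direct sum of representables and a subobject of an injective. Both are flat. Since $\mathcal G$ is a full subcategory of $\operatorname{Mod}\mathcal M$ containing $\operatorname{Ind}\mathcal M$, the approximations of Lemma 2 are also approximations in $\mathcal G$.

**(ii)** Let $F\in\mathcal G=\mathcal F_{d-1}$. Take an exact sequence $0\to L_d\to\cdots\to L_1\to F\to0$ in $\operatorname{Mod}\mathcal M$ in which $L_1,\dots,L_{d-1}$ are direct sums of representables. By (2), $L_d$ is flat. The sequence remains exact in $\mathcal G$, because $q$ is exact.

**(iii)** Let $F\in(\operatorname{Ind}\mathcal M)^\perp$. As in [EN], take the beginning of an injective resolution in $\mathcal G$,
$$0\to F\to I^0\to\cdots\to I^d .$$
We have $\operatorname{Ext}^i_{\mathcal G}(h_X,F)=0$ for all $X$ and $0<i<d$. By (4), the sequence is therefore exact in $\operatorname{Mod}\mathcal M$. The cokernel of its last map lies in $\mathcal F_{d+1}$, and all the $I^j$ are flat. Applying (2) $d+1$ times gives $F\in\mathcal F_0$. ∎

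**Remark.** Rigidity cannot be added to Theorem A, so [EN, Question 3.5] has a negative answer in its stated generality. Let $S=K^{\mathbb N}$ for a field $K$. This ring is von Neumann regular, so $\mathcal M=\operatorname{proj}S$ is $d$-abelian for every $d$ ([J]; see also [Gu, Proposition 4.7]). Every $S$-module is flat and $\operatorname{Eff}\mathcal M=0$, so $\operatorname{Ind}\mathcal M=\mathcal G=\operatorname{Mod}S$. This is not $d$-rigid for $d\ge2$, since the ideal $K^{(\mathbb N)}$ is not a summand of $S$.

## 5. Proof of Theorem B

This section is independent of Sections 2–4. Let $A$ be an artin algebra over a commutative artinian ring $R$, with standard duality $D$, and let $d\ge2$. Modules are left modules, and perpendicular categories are taken in $\operatorname{Mod}A$.

The first lemma is Iyama's dimension shift [I].

**Lemma 6.** *Let $\mathcal A$ be $\operatorname{mod}A$ or $\operatorname{Mod}A$. Let $\mathcal X$ be generating and contravariantly finite in $\mathcal A$, with $\mathcal X=\mathcal X^\perp\cap\mathcal A$. Then every map $W\to N$ with $W\in{}^\perp\mathcal X$ and $N\in\mathcal A$ factors through an object of $\mathcal X$. The dual statement also holds.*

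*Proof.* Put $N_0=N$, and use right approximations to form exact sequences $0\to N_{j+1}\to X_j\to N_j\to0$. For $X\in\mathcal X$ we have $\operatorname{Ext}^1(X,N_{j+1})=0$, and $\operatorname{Ext}^{i+1}(X,N_{j+1})\cong\operatorname{Ext}^i(X,N_j)$ for $1\le i\le d-2$. Hence $N_{d-1}\in\mathcal X^\perp\cap\mathcal A=\mathcal X$. Now
$$\operatorname{Ext}^1(W,N_1)\hookrightarrow\cdots\hookrightarrow\operatorname{Ext}^{d-1}(W,N_{d-1})=0,$$
so every map $W\to N$ lifts to $X_0$. Reversing the arrows proves the dual statement. ∎

**Lemma 7** (compare [FN2]). *$\overrightarrow{\mathfrak M}=\mathfrak M^\perp$. This class is closed under products, direct sums, summands and filtered colimits.*

*Proof.* For finitely generated $M$, the functors $\operatorname{Ext}^i(M,-)$ commute with products and filtered colimits. This gives the closure properties of $\mathfrak M^\perp$ and the inclusion $\overrightarrow{\mathfrak M}\subseteq\mathfrak M^\perp$.

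Let $N\in\mathfrak M^\perp$. Suppose that $f:X\to Y$ is in $\mathfrak M$ and $y:Y\to N$ satisfies $yf=0$. By the dual of Lemma 6, the induced map $\operatorname{coker}f\to N$ factors through an object of $\mathfrak M$. So $\operatorname{Hom}(-,N)|_{\mathfrak M}$ satisfies the criterion of Lemma 1, and is a filtered colimit $\varinjlim h_{M_j}$. Evaluating at $A\in\mathfrak M$ gives $N=\varinjlim M_j$. ∎

The idea of testing finiteness on direct products, and the next lemma in substance, go back to Auslander [A]; see also [HS]. The proof below needs only duality.

**Lemma 8.** *Let $M$ and the $X_n$ be finitely generated modules, with each $X_n$ indecomposable and not isomorphic to a summand of $M$. Then every composite $M\xrightarrow{u}\prod_n X_n\xrightarrow{v}M$ is nilpotent.*

*Proof.* Let $J$ be the radical of $\operatorname{End}M$. It is nilpotent, and by Fitting's lemma it contains every endomorphism that factors through some $X_n$. We show that $vu\in J$.

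For any module $X$, pair $\operatorname{Hom}(X,M)$ with $DM\otimes_AX$ by $\langle w,\xi\otimes x\rangle=\xi(w(x))$. If $X$ is finitely generated, this is a perfect pairing of $R$-modules of finite length, because $\operatorname{Hom}(X,M)\cong D(DM\otimes_AX)$. So it suffices to show that $\langle vu,s\rangle=0$ whenever $s\in DM\otimes_AM$ is orthogonal to $J$.

Write $u=(u_n)$. For every $w:X_n\to M$,
$$\langle w,(1\otimes u_n)s\rangle=\langle wu_n,s\rangle=0.$$
Hence $(1\otimes u_n)s=0$ for all $n$. Since $DM$ is finitely presented, $DM\otimes_A-$ commutes with products, so $(1\otimes u)s=0$. Therefore $\langle vu,s\rangle=\langle v,(1\otimes u)s\rangle=0$. ∎

*Proof of Theorem B.* The implications (a)⇒(b)⇒(c) are trivial.

**(c)⇒(d).** Lemma 7 gives $\operatorname{Add}\mathfrak M\subseteq\overrightarrow{\mathfrak M}$. Let $N\in\overrightarrow{\mathfrak M}$. Summing all maps to $N$ from a skeleton of $\mathfrak M$ gives an exact sequence
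$$0\to K\to S\to N\to0$$
with $S\in\operatorname{Add}\mathfrak M$, which stays exact under $\operatorname{Hom}(M,-)$ for all $M\in\mathfrak M$. Since $S,N\in\mathfrak M^\perp$, the long exact Ext sequence gives $K\in\mathfrak M^\perp=\overrightarrow{\mathfrak M}$. By (c) the sequence splits, so $N\in\operatorname{Add}\mathfrak M$.

**(d)⇒(e).** Suppose that $X_1,X_2,\dots\in\mathfrak M$ are pairwise non-isomorphic indecomposables. Put
$$P_m=\prod_{n\ge m}X_n,\qquad Q=\prod_n X_n\Big/\bigoplus_n X_n=\varinjlim_m P_m,$$
where the transition maps are the projections. Then $Q\neq0$, and $Q\in\overrightarrow{\mathfrak M}$ by Lemma 7.

By (d), $Q$ is a summand of a direct sum of modules in $\mathfrak M$. A nonzero element $x\in Q$ lies in a finite subsum $M$. So there are maps $f:Q\to M$ and $g:M\to Q$ with $gf(x)=x$.

Since $M$ is finitely presented, $g$ factors through $P_m$ for all large $m$. By the Krull–Schmidt theorem, we can also take $m$ so large that no $X_n$ with $n\ge m$ is a summand of $M$. By Lemma 8, $fg$ is nilpotent. Then so is $gf$, which contradicts $gf(x)=x\ne0$.

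**(e)⇒(a) and (f).** Write $\mathfrak M=\operatorname{add}M$ and $\Gamma=\operatorname{End}M$. We first show $\overrightarrow{\mathfrak M}=\operatorname{Add}M$, by the usual argument (as in [FN2]). For $N\in\mathfrak M$, the $\Gamma$-module $\operatorname{Hom}(M,N)$ is projective and the evaluation map
$$\operatorname{Hom}(M,N)\otimes_\Gamma M\to N$$
is bijective. Passing to filtered colimits, for $N\in\overrightarrow{\mathfrak M}$ the evaluation map is bijective and $\operatorname{Hom}(M,N)$ is flat. Flat modules over the artinian ring $\Gamma$ are projective [B], so $N\in\operatorname{Add}M$.

Put $\mathcal X=\overrightarrow{\mathfrak M}=\operatorname{Add}M$. Then $\mathcal X^\perp=\mathfrak M^\perp=\mathcal X$. This class contains all projective and all injective modules, so it is generating and cogenerating.

For any module $N$, the canonical map $M^{(\operatorname{Hom}(M,N))}\to N$ is a right $\mathcal X$-approximation. For a left approximation, put $U=M^{(\kappa)}$ with $\kappa\ge|N|$ infinite. A map from $N$ to a direct sum of copies of $M$ involves at most $\kappa$ of them, so it factors through $U$. Since $\mathcal X$ is closed under products, $N\to U^{\operatorname{Hom}(N,U)}$ is a left $\mathcal X$-approximation.

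Finally, Lemma 6 applied to identity maps gives ${}^\perp\mathcal X\subseteq\mathcal X$, and the reverse inclusion is rigidity. So $\mathcal X$ is $d$-cluster tilting.

**(f)⇒(d).** We have $\operatorname{Add}\mathfrak M=(\operatorname{Add}\mathfrak M)^\perp=\mathfrak M^\perp=\overrightarrow{\mathfrak M}$. ∎
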